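\documentclass[11pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{q}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\h}{ht}
\newcommand\s{\subseteq}
\newcommand\T{\mathcal T}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\forces{\Vdash}
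\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\ch{\axiomfont{CH}}
\newcommand\pmea{\axiomfont{PMEA}}
\newcommand\ma{\axiomfont{MA}_{\omega_1}}
\newcommand\VisL{\axiomfont{V}=\axiomfont{L}}

\title[Countably metacompact trees]{Countably metacompact $\mathbb R$-embeddable trees need not be perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We settle a problem going back to Hanazawa's work from 1983, by showing that the statement ``every $\mathbb R$-embeddable countably metacompact $\aleph_1$-tree is perfect'' is independent of $\zfc+\gch+\diamondsuit(\omega_1)$. Specifically, we force an $\mathbb R$-embeddable $\aleph_1$-tree $T$ whose interval topology $X_T$ satisfies the following:
\begin{itemize}
\item every finite power of $X_T$ is hereditarily countably metacompact;
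\item some antichain of $T$ is not a $G_\delta$ subset of $X_T$.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
This paper compares two ways of approximating closed sets by open sets. A topological space is \emph{perfect} iff each of its closed subsets is a $G_\delta$. It is \emph{countably metacompact (cmc)} iff each of its countable open covers has a point-finite open refinement. By a theorem of Ishikawa \cite{Ishikawa}, the latter amounts to the following: for every decreasing sequence $\langle D_n\mid n<\omega\rangle$ of closed sets with empty intersection, there are open sets $U_n\supseteq D_n$ with empty intersection.

Every perfect space is cmc, and it is a delicate matter how much of the converse survives in first countable spaces. Burke \cite{Burke} proved from the Product Measure Extension Axiom ($\pmea$) that closed discrete subsets of first countable cmc spaces are $G_\delta$. Nyikos \cite{Nyikos} reached the same conclusion for locally countable spaces from $\VisL$. Consistent counterexamples were given by Shelah \cite{Sh89}, by Balogh and Burke \cite{BB}, and by Szeptycki \cite{Szeptycki}.

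For trees, the problem has remained open. Write $X_T$ for an $\aleph_1$-tree $T$ with its interval topology. If $X_T$ is perfect, then $T$ is $\mathbb R$-embeddable and $X_T$ is cmc, and the question is whether these two necessary conditions are together sufficient. Hanazawa \cite[Theorem~3]{Hanazawa} showed that they are sufficient for almost-Souslin trees, and in \cite[Theorem~4]{Hanazawa} he proposed a counterexample to the general statement, built from $\diamondsuit^*(\omega_1)$. That construction turned out to be incorrect, as the answer is affirmative under $\VisL$. The answer is also affirmative under $\pmea$ and under $\ma$. This history is told by Brodsky, Rinot and Yadai in \cite[Remark~2.22(6)]{BRY}, where the general case is recorded as an open problem.

Our first main result solves the problem. The counterexample has a property considerably stronger than cmc. Following K\k{a}kol and Leiderman \cite{KL}, we say that $X$ is a \emph{$\Delta$-space} iff Ishikawa's condition holds for decreasing sequences of \emph{arbitrary} subsets of $X$. This property passes to subspaces, so a $\Delta$-space is hereditarily cmc. Special $\aleph_1$-trees are $\Delta$-spaces, whereas Leiderman and Szeptycki \cite{LS} proved that Souslin trees are not.

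\begin{mainthm}\label{thma}
Assume $\gch$. There is a countably closed $\aleph_2$-cc notion of forcing of size $\aleph_2$ that adds an $\mathbb R$-embeddable $\aleph_1$-tree $T$ such that:
\begin{itemize}
\item $X_T$ is a $\Delta$-space, and in particular it is cmc;
\item $X_T$ is not perfect.
\end{itemize}
\end{mainthm}

Our second result concerns products. The first main theorem of \cite{BRY} derives from $\diamondsuit^*(\omega_1)$ an $\mathbb R$-embeddable $\aleph_1$-tree that is perfectly normal, but whose square is not cmc. We show in $\zfc$ that the property obtained in Theorem~\ref{thma} behaves differently.

\begin{mainthm}\label{thmb}
If $T$ is an $\mathbb R$-embeddable $\aleph_1$-tree and $X_T$ is a $\Delta$-space, then $(X_T)^n$ is a $\Delta$-space for every positive integer $n$.
\end{mainthm}

Thus, a perfect tree may have a square that is not cmc, and an $\mathbb R$-embeddable tree all of whose finite powers are cmc may fail to be perfect.

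\begin{maincor}\label{corc}
If $\zfc$ is consistent, then so is $\zfc+\gch+\diamondsuit(\omega_1)$ together with both of the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is an $\mathbb R$-embeddable $\aleph_1$-tree $T$ such that all finite powers of $X_T$ are hereditarily cmc, but $X_T$ is not perfect;
\item There is a compact Hausdorff $\Delta$-space that is not the union of countably many discrete subspaces.
\end{enumerate}
\end{maincor}

Let us explain where the difficulty in Theorem~\ref{thma} lies. To make $X_T$ a $\Delta$-space, we add for each $g:T\rightarrow\omega$ a function $h:T\rightarrow\omega$ whose lower limit below each limit node $t$ is at least $g(t)$. To keep an antichain $A$ from being a $G_\delta$, we must ensure that no function $f:T\rightarrow\omega$ tends to infinity below all limit nodes of $A$. So, given a name for $f$, we have to build a branch $a$ along which $f$ repeats some value cofinally often, and then put $a$ into $A$.

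The values $g(a)$ are revealed only after $a$ has been built, so the branch has to be ready for all of them. For this we use a tree of conditions, a device from Shelah's work on uniformization of ladder systems \cite{Sh77}. The closest predecessor of our result is his example in \cite{Sh89}. Two further issues arise for a tree.
\begin{enumerate}[label=(\Roman*)]
\item A ladder may skip over any bounded set, but a branch must cross every level. We therefore equip the tree with distinguished routes, along which each of the added functions is large. These routes play a role comparable to that of the elevators in \cite{BRY}.
\item To find the repeated value by reflection, one would like to have a node outside $A$ with the same predecessors as $a$. A Hausdorff tree has no such node. Instead, we complete one and the same descending sequence of conditions in two incompatible ways, only one of which puts $a$ into $A$. The value that $f$ takes at $a$ in the other completion is the one that gets repeated.
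\end{enumerate}

\subsection{Notation and conventions}
\emph{Almost all} means all but finitely many. For conditions $p,q$ of a notion of forcing, $q\le p$ means that $q$ is the stronger one. Limit ordinals are nonzero.

\subsection{Organization of this paper}
In Section~\ref{secthma}, we translate the topological properties into combinatorial ones, define the forcing, and prove Theorem~\ref{thma}. Only the basic theory of forcing is assumed, as presented in \cite{Kunen}.

In Section~\ref{secthmb}, we prove Theorem~\ref{thmb} and Corollary~\ref{corc}.

\section{Theorem~\ref{thma}}\label{secthma}
We use the concrete representation of trees from \cite[\S2]{BRY}.

\begin{defn}
A \emph{tree} is a set $T\s{}^{<\omega_1}w$, for some countable set $w$, that is closed under initial segments. We write $T_\alpha:=\{t\in T\mid\dom(t)=\alpha\}$, and $\h(T)$ for the least $\alpha$ with $T_\alpha=\emptyset$.
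\begin{itemize}
\item $T$ is an \emph{$\aleph_1$-tree} iff $\h(T)=\omega_1$ and all of its levels are countable.
\item $T$ is \emph{$\mathbb R$-embeddable} iff there is a strictly increasing map from $(T,\subsetneq)$ to $(\mathbb R,<)$.
\item A node $t$ is a \emph{limit node} iff $\dom(t)$ is a limit ordinal.
\item For nodes $x\subsetneq y$, we write $(x,y]:=\{s\in T\mid x\subsetneq s\s y\}$. These intervals, together with $\{\emptyset\}$, form a base for the space $X_T$.
\end{itemize}
\end{defn}

The space $X_T$ is Hausdorff and locally compact, and its nonisolated points are the limit nodes. Every antichain is closed, because a node has at most one predecessor in it.

\begin{notation}
For a limit node $t$ and an $\omega$-valued function $h$ defined on the predecessors of $t$, we write
$$\underline h(t):=\sup_{\beta<\dom(t)}\min\{h(t\restriction\alpha)\mid\beta\le\alpha<\dom(t)\}.$$
\end{notation}

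Note that $\underline h(t)\le\omega$, and that $\underline h(t)=\omega$ iff for every $v<\omega$, the set $\{\alpha<\dom(t)\mid h(t\restriction\alpha)=v\}$ is bounded in $\dom(t)$.

\begin{prop}\label{delta}
A space $X$ is a $\Delta$-space iff for every $g:X\rightarrow\omega$, there is an $h:X\rightarrow\omega$ that \emph{locally dominates} $g$, meaning that every $x\in X$ has a neighborhood on which $h\ge g(x)$.
\end{prop}
\begin{proof}
Suppose that $X$ is a $\Delta$-space and $g:X\rightarrow\omega$. Pick open sets $U_n\supseteq\{x\mid g(x)>n\}$ with empty intersection, and let $h(x):=\min\{n\mid x\notin U_n\}$. Then $h\ge g(x)$ on the neighborhood $\bigcap_{n<g(x)}U_n$ of $x$.

Conversely, given a decreasing sequence $\langle D_n\mid n<\omega\rangle$ with empty intersection, let $g(x):=\min\{n\mid x\notin D_n\}$, and let $h$ locally dominate $g$. Let $U_n$ be the interior of $\{x\mid h(x)>n\}$. Then $D_n\s U_n$ and $\bigcap_{n<\omega}U_n=\emptyset$.
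\end{proof}

\begin{prop}\label{translate}
Let $T$ be a tree.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that for every $g:T\rightarrow\omega$ there is an $h:T\rightarrow\omega$ such that $\underline h(t)\ge g(t)$ for all limit nodes $t$. Then $X_T$ is a $\Delta$-space.
\item Suppose that an antichain $A\s T$ is a $G_\delta$. Then there is an $f:T\rightarrow\omega$ such that $\underline f(a)=\omega$ for all limit nodes $a\in A$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The pointwise maximum of $g$ and $h$ locally dominates $g$.

(2) Write $A=\bigcap_{n<\omega}U_n$ with each $U_n$ open. Let $f(t):=\min\{n\mid t\notin U_n\}$ for $t\notin A$, and $f(t):=0$ for $t\in A$. For a limit node $a\in A$ and $v<\omega$, a final segment of the predecessors of $a$ lies in $\bigcap_{n<v}U_n$. None of them is in $A$, so $\underline f(a)\ge v$.
\end{proof}

\subsection{Frames and weights}
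For $x\in{}^{<\omega_1}\mathbb Q$, put $c(x):=\sup(\im(x))$, with $c(\emptyset):=0$. As in \cite{BRY}, let $\T$ be the tree of all $x\in{}^{<\omega_1}\mathbb Q$ such that $c(x)<\infty$ and $\beta\mapsto c(x\restriction\beta)$ is strictly increasing on $\dom(x)+1$. The map $c$ witnesses that every tree $T\s\T$ is $\mathbb R$-embeddable. If $\langle x_n\mid n<\omega\rangle$ is an increasing sequence in $\T$ with $\sup_nc(x_n)<\infty$, then $x:=\bigcup_nx_n$ is in $\T$ and $c(x)=\sup_nc(x_n)$.

\begin{defn}\label{frame}
A \emph{frame} is a pair $F=(T,E)$, where $T\s\T$ is a nonempty countable tree, and $E$ assigns to every pair $(x,\alpha)$ with $x\in T$ and $\dom(x)<\alpha<\h(T)$ an infinite set $E(x,\alpha)\s T_\alpha$ of extensions of $x$, in such a way that:
\begin{enumerate}[label=(F\arabic*)]
\item\label{f1} for every $\varepsilon>0$, almost all $y\in E(x,\alpha)$ satisfy $c(y)<c(x)+\varepsilon$;
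\item\label{f2} for every $\beta$ with $\dom(x)<\beta<\alpha$, almost all $y\in E(x,\alpha)$ satisfy $y\restriction\beta\in E(x,\beta)$.
\end{enumerate}
The \emph{height} of $F$ is $\h(T)$, and $F$ is \emph{closed} iff $T$ has a top level. A frame $F'=(T',E')$ \emph{end-extends} $F$, written $F\sq F'$, iff $T=\{t\in T'\mid\dom(t)<\h(T)\}$ and $E\s E'$.
\end{defn}

The union of a countable $\sq$-chain of frames is a frame.

\begin{defn}
Let $F=(T,E)$ be a frame.
\begin{itemize}
\item A set $Z\s T$ is \emph{thin} iff for every $(x,\alpha)\in\dom(E)$, almost all $y\in E(x,\alpha)$ satisfy $(x,y]\cap Z=\emptyset$.
\item A function $h:T\rightarrow\omega$ is a \emph{weight} iff $h^{-1}\{v\}$ is thin for every $v<\omega$.
\end{itemize}
\end{defn}

\begin{remark}\label{local}
The requirement at $(x,\alpha)$ involves only the levels $\le\alpha$. Hence a set is thin provided that, for every $\alpha<\h(T)$, its part on the levels $\le\alpha$ is thin.
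\end{remark}

\begin{lemma}\label{thin}
Let $F=(T,E)$ and $F'=(T',E')$ be frames with $F\sq F'$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The thin subsets of $T$ are closed under subsets and finite unions, and all finite subsets of $T$ are thin.
\item If $F$ is closed, then every set that is thin in $F$ is thin in $F'$.
\item Suppose that $F$ is closed, $h$ is a weight on $F$, and $\nu:T'\setminus T\rightarrow\omega$ is injective. Then $h':=h\cup\nu$ is a weight on $F'$, and $\underline{h'}(t)=\omega$ for every limit node $t\in T'\setminus T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to check that each singleton $\{t\}$ is thin. If $t\in(x,y]$, then $c(y)\ge c(t)>c(x)$. By \ref{f1}, this holds for only finitely many $y\in E(x,\alpha)$.

(2) Let $T_\gamma$ be the top level of $T$, let $Z$ be thin in $F$, and let $(x,\alpha)\in\dom(E')$. The only nontrivial case is $\dom(x)<\gamma<\alpha$. By the proof of Clause~(1), the map $y\mapsto y\restriction\gamma$ is finite-to-one on $E'(x,\alpha)$. By \ref{f2}, it sends almost all of $E'(x,\alpha)$ into $E(x,\gamma)$. So almost all $y\in E'(x,\alpha)$ satisfy $(x,y]\cap Z=(x,y\restriction\gamma]\cap Z=\emptyset$.

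(3) Each fiber of $h'$ consists of a fiber of $h$ and at most one more node, so it is thin by Clauses (1) and (2). For a limit node $t\in T'\setminus T$, the function $h'$ is injective on a nonempty final segment of the predecessors of $t$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $F=(T,E)$ is a frame of limit height $\delta$, and $\mathcal Z$ is a countable family of thin sets. Then there is a frame $F'\sqsupseteq F$ of height $\delta+1$ such that, for every $Z\in\mathcal Z$:
\begin{itemize}
\item $Z$ is thin in $F'$;
\item for every $t$ on the top level of $F'$, the set $\{\alpha<\delta\mid t\restriction\alpha\in Z\}$ is bounded in $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an increasing sequence $\langle Z_n\mid n<\omega\rangle$ of thin sets such that each member of $\mathcal Z$ is contained in some $Z_n$. Fix also a strictly increasing sequence $\langle\delta_n\mid n<\omega\rangle$ converging to $\delta$, and an enumeration $\langle\beta_i\mid i<\omega\rangle$ of $\delta$.

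Let $x\in T$ and $n<\omega$ with $\delta_n>\dom(x)$. We choose a sequence $\langle y_i\mid n\le i<\omega\rangle$ as follows. First, pick $y_n\in E(x,\delta_n)$ such that:
\begin{itemize}
\item $c(y_n)<c(x)+2^{-n}$ and $(x,y_n]\cap Z_n=\emptyset$;
\item $y_n\restriction\beta_i\in E(x,\beta_i)$ for every $i<n$ with $\dom(x)<\beta_i<\delta_n$.
\end{itemize}
Given $y_i$, pick $y_{i+1}\in E(y_i,\delta_{i+1})$ such that $c(y_{i+1})<c(x)+2^{-n}$ and $(y_i,y_{i+1}]\cap Z_{i+1}=\emptyset$. At each stage, almost all elements of the relevant infinite set will do. Then $t_{x,n}:=\bigcup_iy_i$ belongs to $\T$, and $c(x)<c(t_{x,n})\le c(x)+2^{-n}$.

Let the top level of $F'$ consist of all the nodes $t_{x,n}$, and put
$$E'(x,\delta):=\{t_{x,n}\mid n<\omega,\ \delta_n>\dom(x)\}.$$
The bounds on $c(t_{x,n})$ show that this set is infinite and satisfies \ref{f1}. The second bullet point above gives \ref{f2}. Each $Z_m$ is thin in $F'$, since $(x,t_{x,n}]\cap Z_m=\emptyset$ whenever $n\ge m$. Finally, $t_{x,n}\restriction\alpha\notin Z_m$ whenever $\delta_{\max\{m,n\}}<\alpha<\delta$.
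\end{proof}

\begin{cor}\label{tall}
Every closed frame has closed end-extensions of arbitrarily large countable height.
\end{cor}
\begin{proof}
Add one level at a time, using Lemma~\ref{limit} at limit stages. To pass from a top level $T_\gamma$ to the next one, let
$$T_{\gamma+1}:=\{y{}^\smallfrown\langle\varrho\rangle\mid y\in T_\gamma,\ \varrho\in\mathbb Q,\ \varrho>c(y)\}.$$
Let $x$ be an old node. If $\dom(x)<\gamma$, let $\langle y_n\mid n<\omega\rangle$ enumerate $E(x,\gamma)$ injectively. If $\dom(x)=\gamma$, let $y_n:=x$ for all $n$. Pick rationals $\varrho_n$ with $c(y_n)<\varrho_n<c(y_n)+2^{-n}$, and put $E(x,\gamma+1):=\{y_n{}^\smallfrown\langle\varrho_n\rangle\mid n<\omega\}$. This set is infinite, and it satisfies \ref{f1} and \ref{f2}.
\end{proof}

\subsection{The forcing}
For the rest of this section, we assume $\gch$. In particular, $|\T|=\aleph_1$.

\begin{defn}
A \emph{candidate} is a pair $p=(F^p,\langle h^p_\xi\mid\xi\in u^p\rangle)$ such that:
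\begin{itemize}
\item $F^p=(T^p,E^p)$ is a closed frame, whose height we denote by $\gamma^p+1$;
\item $u^p$ is a countable subset of $\omega_2$;
\item $h^p_\xi$ is a weight on $F^p$ for every $\xi\in u^p$.
\end{itemize}
We let $q\le p$ iff $F^p\sq F^q$, $u^p\s u^q$, and $h^p_\xi\s h^q_\xi$ for every $\xi\in u^p$. For $\theta\le\omega_2$, we write $p\restriction\theta:=(F^p,\langle h^p_\xi\mid\xi\in u^p\cap\theta\rangle)$.
\end{defn}

\begin{defn}\label{poset}
By recursion on $\theta\le\omega_2$, we define a set $\mathbb P_\theta$ of candidates and, if $\theta<\omega_2$, we choose a $\mathbb P_\theta$-name $\dot g_\theta$ for a function from $\check\T$ to $\omega$. A candidate $p$ belongs to $\mathbb P_\theta$ iff $u^p\s\theta$ and, for every $\xi\in u^p$:
\begin{itemize}
\item $p\restriction\xi\in\mathbb P_\xi$;
\item for every limit node $t\in T^p$, $p\restriction\xi\forces_{\mathbb P_\xi}\dot g_\xi(t)\le\underline{h^p_\xi}(t)$.
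\end{itemize}
We put $\mathbb P:=\mathbb P_{\omega_2}$, and refer to its elements as \emph{conditions}.
\end{defn}

Note that $\mathbb P_\theta=\{p\in\mathbb P\mid u^p\s\theta\}$, and that $p\restriction\theta\in\mathbb P_\theta$ for every $p\in\mathbb P$. The names $\dot g_\xi$ will be specified in Subsection~\ref{conclusion}. Until then, they may be arbitrary.

\begin{lemma}\label{criterion}
Let $q$ be a candidate. Suppose that for every $\xi\in u^q$ and every limit node $t\in T^q$, one of the following holds:
\begin{itemize}
\item $\underline{h^q_\xi}(t)=\omega$;
\item there is a condition $p$ with $q\le p$, $\xi\in u^p$ and $t\in T^p$.
\end{itemize}
Then $q$ is a condition.
\end{lemma}
\begin{proof}
We show by induction on $\theta$ that $q\restriction\theta\in\mathbb P_\theta$. Let $\xi\in u^q\cap\theta$, so that $q\restriction\xi\in\mathbb P_\xi$, and let $t\in T^q$ be a limit node. In the first case, there is nothing to check. In the second case, $q\restriction\xi\le p\restriction\xi$ and $\underline{h^q_\xi}(t)=\underline{h^p_\xi}(t)$.
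\end{proof}

The next lemma says that a condition can catch up with a taller frame without knowing anything about the functions $\dot g_\xi$ on the new levels.

\begin{lemma}\label{mix}
Suppose that $p\in\mathbb P$, $\theta\le\omega_2$, $r\in\mathbb P_\theta$, $r\le p\restriction\theta$, and $\nu:T^r\setminus T^p\rightarrow\omega$ is injective. Define $q$ by $F^q:=F^r$, $u^q:=u^r\cup u^p$, and
$$h^q_\xi:=\begin{cases}
h^r_\xi,&\text{if }\xi\in u^r;\\
h^p_\xi\cup\nu,&\text{if }\xi\in u^p\setminus\theta.
\end{cases}$$
Then $q$ is a condition that extends both $p$ and $r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{thin}(3), $q$ is a candidate, and clearly $q\le p,r$. Apply Lemma~\ref{criterion}. For $\xi\in u^r$, the condition $r$ is a witness. For $\xi\in u^p\setminus\theta$, the condition $p$ is a witness if $t\in T^p$, and otherwise $\underline{h^q_\xi}(t)=\omega$.
\end{proof}

\begin{lemma}\label{basic}
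Let $\theta\le\omega_2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\mathbb P_\theta$ is a complete suborder of $\mathbb P$.
\item For all $p\in\mathbb P_\theta$, $\gamma<\omega_1$ and finite $d\s\theta$, there is a $q\le p$ in $\mathbb P_\theta$ with $\gamma^q>\gamma$ and $d\s u^q$.
\item Every countable decreasing sequence in $\mathbb P_\theta$ has a lower bound in $\mathbb P_\theta$.
\item $\mathbb P$ has the $\aleph_2$-cc and has size $\aleph_2$. If $\theta<\omega_2$, then $|\mathbb P_\theta|=\aleph_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $q\in\mathbb P$ extends two elements of $\mathbb P_\theta$, then so does $q\restriction\theta$. By Lemma~\ref{mix}, every $r\le p\restriction\theta$ in $\mathbb P_\theta$ is compatible with $p$.

(2) End-extend $F^p$ using Corollary~\ref{tall}, extend the weights of $p$ using Lemma~\ref{thin}(3), and attach an injective weight to each $\xi\in d\setminus u^p$. The outcome is a condition by Lemma~\ref{criterion}.

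(3) It suffices to consider a decreasing sequence $\langle p_n\mid n<\omega\rangle$. Let $F$ be the union of its frames, let $u:=\bigcup_nu^{p_n}$, and for $\xi\in u$ let $h_\xi$ be the union of the weights attached to $\xi$. By Lemma~\ref{thin}(2) and Remark~\ref{local}, each $h_\xi$ is a weight on $F$. There are two cases to consider:

$\br$ If $F$ is closed, then $(F,\langle h_\xi\mid\xi\in u\rangle)$ is a condition by Lemma~\ref{criterion}.

$\br$ Otherwise, add a top level to $F$ by applying Lemma~\ref{limit} to the family $\{h_\xi^{-1}\{v\}\mid\xi\in u,\ v<\omega\}$. Extend each $h_\xi$ by an injective function on the new level. The extensions are weights, and $\underline{h_\xi}(t)=\omega$ for every new node $t$. Again, Lemma~\ref{criterion} applies.

(4) By $\ch$, there are only $\aleph_1$ many frames, and $\aleph_1$ many weights on each. This gives the assertions about cardinality. Moreover, among any $\aleph_2$ many conditions there are two, $p$ and $p'$, with the same frame and with $h^p_\xi=h^{p'}_\xi$ for all $\xi\in u^p\cap u^{p'}$, by the $\Delta$-system lemma. By Lemma~\ref{criterion}, the candidate with that frame and with the weights of both $p$ and $p'$ is a common extension.
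\end{proof}

\begin{notation}\label{generic}
In the extension by a $\mathbb P$-generic filter $G$, we write $T:=\bigcup_{p\in G}T^p$. For $\xi<\omega_2$, we write $h_\xi:=\bigcup\{h^p_\xi\mid p\in G,\ \xi\in u^p\}$. We let $A$ be the set of $\s$-minimal elements of $\{t\in T\mid t\neq\emptyset\ \&\ h_0(t)=0\}$.
\end{notation}

By Lemma~\ref{basic}, $T$ is an $\aleph_1$-tree, and each $h_\xi$ is defined on all of $T$. Clearly, $T$ is $\mathbb R$-embeddable and $A$ is an antichain.

\subsection{The two completions}
We have reached the heart of the matter.

\begin{lemma}\label{main}
$\mathbb P$ forces that for every $f:T\rightarrow\omega$, there is a limit node $a\in A$ with $\underline f(a)<\omega$.
\end{lemma}
\begin{proof}
Let $p\in\mathbb P$, and let $\dot f$ be a name for a function from the generic tree to $\omega$. We may assume that $0\in u^p$ and $\gamma^p>0$. As $h^p_0$ is a weight, we may fix $x_0\in E^p(\emptyset,\gamma^p)$ such that $h_0^p$ is positive on $(\emptyset,x_0]$. Fix also a real $b_0>c(x_0)$.

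We carry out a construction in $\omega$ many steps, which are grouped into consecutive finite \emph{rounds}. At the start of round $k$, we choose a finite set $d_k\s\omega_2$, making sure that $0\in d_0\s d_1\s\cdots$. Round $k$ then has one step for each pair $(\sigma,n)$ such that $\sigma:d_k\rightarrow k+1$ and $n\le k$. We denote by $k_j$ the round of step $j$, and by $(\sigma_j,n_j)$ its pair. Step $j$ will produce a condition $r_j$. By a routine bookkeeping, we choose the sets $d_k$ so that the countable set $N:=\bigcup_kd_k$ covers $u^p\cup\bigcup_ju^{r_j}$.

A \emph{scenario} is a function $z:\omega_2\rightarrow\omega$. We think of $z(\xi)$ as an upper bound for the value that $\dot g_\xi$ will take at the node we are about to build. For a scenario $z$:
\begin{itemize}
\item let $z^k:d_k\rightarrow k+1$ be given by $z^k(\xi):=\min\{z(\xi),k\}$;
\item let $\theta_j(z)$ be the least $\xi\in d_{k_j}$ with $z^{k_j}(\xi)\neq\sigma_j(\xi)$, and let $\theta_j(z):=\omega_2$ if there is no such $\xi$.
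\end{itemize}
Note that $z^{k+1}\restriction\theta$ determines $z^k\restriction\theta$.

By recursion on $j<\omega$, we define a closed frame $F_j=(S_j,E_j)$, a node $x_j$ on its top level, a real $b_j>c(x_j)$, and for every scenario $z$ a condition $p^z_j$ whose frame is $F_j$. We maintain the following:
\begin{equation}\tag{$\star$}\label{star}
\text{if }z^{k_j}\restriction\theta=w^{k_j}\restriction\theta,\text{ then }p^z_j\restriction\theta=p^w_j\restriction\theta,
\end{equation}
for all scenarios $z,w$ and all $\theta\le\omega_2$. To begin, let $F_0:=F^p$, and let $p^z_0:=p$ for every $z$.

We now describe step $j$. Let $\bar p_j:=p^w_j$, where $w$ is any scenario with $w^{k_j}=\sigma_j$. By \eqref{star}, the choice of $w$ does not matter. Call a pair $(r,t)$ \emph{$j$-admissible} iff all of the following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{adm1} $r$ is a condition, $r\le\bar p_j$, and $d_{k_j}\s u^r$;
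\item\label{adm2} $t\in T^r$, $x_j\subsetneq t$, and $c(t)<b_j$;
\item\label{adm3} $h^r_\xi(s)>\sigma_j(\xi)$ for all $\xi\in d_{k_j}$ and $s\in(x_j,t]$.
\end{enumerate}
Call it \emph{$j$-successful} iff, in addition, $r\forces\dot f(t)=n_j$.

There are $j$-admissible pairs. Indeed, by Lemma~\ref{basic}(2), there is an $r$ as in \ref{adm1} with $\gamma^r>\dom(x_j)$. Since \ref{adm3} only asks to avoid finitely many thin sets, $(r,t)$ is $j$-admissible for almost all $t\in E^r(x_j,\gamma^r)$. For the same reason, if $(r,t)$ is $j$-admissible and $\dom(t)<\gamma^r$, then $(r,y)$ is $j$-admissible for almost all $y\in E^r(t,\gamma^r)$.

Choose a $j$-admissible pair $(r_j,t_j)$, \emph{and choose it to be $j$-successful if this is possible}. Then:
\begin{itemize}
\item let $F_{j+1}:=F^{r_j}$;
\item pick $x_{j+1}\supseteq t_j$ on the top level of $F_{j+1}$ such that $(r_j,x_{j+1})$ is $j$-admissible;
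\item pick a real $b_{j+1}$ with $c(x_{j+1})<b_{j+1}<b_j$;
\item pick an injection $\nu_j:S_{j+1}\setminus S_j\rightarrow\omega\setminus(k_j+1)$.
\end{itemize}
Given a scenario $z$, write $\theta:=\theta_j(z)$. By \eqref{star}, $r_j\restriction\theta\le\bar p_j\restriction\theta=p^z_j\restriction\theta$. So we may let $p^z_{j+1}$ be the condition that Lemma~\ref{mix} produces from $p^z_j$, $\theta$, $r_j\restriction\theta$ and $\nu_j$. In particular, $p^z_{j+1}\le p^z_j$, and
\begin{equation}\tag{$\star\star$}\label{starstar}
\text{if }z^{k_j}=\sigma_j,\text{ then }\bar p_j=p^z_j\text{ and }p^z_{j+1}=r_j.
\end{equation}

To see that \eqref{star} is maintained, suppose that $z^{k_{j+1}}\restriction\theta=w^{k_{j+1}}\restriction\theta$ for some $\theta\le\omega_2$. Then $z^{k_j}\restriction\theta=w^{k_j}\restriction\theta$. Hence $p^z_j\restriction\theta=p^w_j\restriction\theta$ and $\min\{\theta,\theta_j(z)\}=\min\{\theta,\theta_j(w)\}$. It follows that $p^z_{j+1}\restriction\theta=p^w_{j+1}\restriction\theta$.

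This completes the recursion. Let $F=(S,E)$ be the union of the frames $F_j$. Its height $\delta$ is a limit ordinal. Put $a:=\bigcup_jx_j$. Then $a\in\T$, $\dom(a)=\delta$, and $c(a)\le b_{j+1}<b_j$ for every $j<\omega$.

Let $z$ be a scenario. Every round $k$ contains a step $j$ with $\sigma_j=z^k$, and then $d_k\s u^{p^z_{j+1}}$ by \eqref{starstar}. So $\bigcup_ju^{p^z_j}=N$. For $\xi\in N$, define $h^z_\xi:S\rightarrow\omega$ by
$$h^z_\xi:=\bigcup\{h^{p^z_j}_\xi\mid j<\omega,\ \xi\in u^{p^z_j}\}.$$
By \eqref{star}, $h^z_\xi$ depends only on $z\restriction(\xi+1)$.

\begin{claim}\label{along}
Let $z$ be a scenario, $j<\omega$ and $\xi\in d_{k_j}\cap u^{p^z_{j+1}}$. Then $h^z_\xi(s)>z^{k_j}(\xi)$ whenever $x_j\subsetneq s\subsetneq a$. Consequently:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $h^z_0(s)>0$ whenever $\emptyset\subsetneq s\subsetneq a$;
\item $\underline{h^z_\xi}(a)>z(\xi)$ for every $\xi\in N$.
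\end{enumerate}
\end{claim}
\begin{proof}
Find $i\ge j$ with $s\in(x_i,x_{i+1}]$. Then $s\in S_{i+1}\setminus S_i$ and $\xi\in u^{p^z_{i+1}}$. There are two cases to consider:

$\br$ If $\xi<\theta_i(z)$, then $h^z_\xi(s)=h^{r_i}_\xi(s)>\sigma_i(\xi)=z^{k_i}(\xi)\ge z^{k_j}(\xi)$.

$\br$ Otherwise, $h^z_\xi(s)=\nu_i(s)>k_i\ge z^{k_j}(\xi)$.

Clause~(1) follows by taking $j:=0$ and recalling the choice of $x_0$. For Clause~(2), take $k\ge z(\xi)$ with $\xi\in d_k$, and take a step $j$ of round $k$ with $\sigma_j=z^k$.
\end{proof}

Although there may be continuum many functions $h^z_\xi$, one countable level will serve them all.

\begin{claim}\label{top}
There is a frame $F^*\sqsupseteq F$ of height $\delta+1$, with $a$ on its top level, such that for every scenario $z$ and every $\xi\in N$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every fiber of $h^z_\xi$ is thin in $F^*$;
\item $\underline{h^z_\xi}(t)=\omega$ for every $t\neq a$ on the top level of $F^*$.
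\end{enumerate}
\end{claim}
\begin{proof}
For $\xi\in N$ and $v<\omega$, let $Z_{\xi,v}:=\bigcup_jZ_{\xi,v,j}$, where
$$Z_{\xi,v,j}:=\{s\in S_{j+1}\setminus S_j\mid\nu_j(s)=v\text{ or }(\xi\in u^{r_j}\ \&\ h^{r_j}_\xi(s)=v)\}.$$
The set $Z_{\xi,v,j}$ is thin in $F_{j+1}$, and hence in $F$. For each $\alpha<\delta$, only finitely many $j$ contribute nodes of height $\le\alpha$ to $Z_{\xi,v}$. So $Z_{\xi,v}$ is thin in $F$ by Remark~\ref{local}. Apply Lemma~\ref{limit} to the countable family $\{Z_{\xi,v}\mid\xi\in N,\ v<\omega\}$. Then add $a$ to the top level, leaving the second component of the frame as it is. The outcome is a frame $F^*$ in which each $Z_{\xi,v}$ is still thin.

Given $z$ and $\xi$, fix $j$ with $\xi\in u^{p^z_j}$. For every $i\ge j$, the function $h^z_\xi$ agrees on $S_{i+1}\setminus S_i$ either with $h^{r_i}_\xi$ or with $\nu_i$. Therefore, for every $v<\omega$,
$$(h^z_\xi)^{-1}\{v\}\s Z_{\xi,v}\cup(h^{p^z_j}_\xi)^{-1}\{v\}.$$
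The last set is a subset of $S_j$, and it is thin in $F^*$ by Lemma~\ref{thin}(2). Both clauses now follow from the conclusion of Lemma~\ref{limit}.
\end{proof}

Let $L$ be the top level of $F^*$, and fix an injection $\mu:L\setminus\{a\}\rightarrow\omega$. For a scenario $z$ and $\xi\in N$, put
$$h^{z,0}_\xi:=h^z_\xi\cup\mu\cup\{(a,0)\}\qquad\text{and}\qquad h^{z,1}_\xi:=h^z_\xi\cup\mu\cup\{(a,z(\xi)+1)\}.$$
By Claim~\ref{top}(1), both are weights on $F^*$. Both depend only on $z\restriction(\xi+1)$.

\begin{claim}\label{twins}
There are a scenario $z$ and conditions $q^0,q^1$ such that, for each $\epsilon<2$, we have $F^*\sq F^{q^\epsilon}$, $N\s u^{q^\epsilon}$, and $h^{z,\epsilon}_\xi\s h^{q^\epsilon}_\xi$ for every $\xi\in N$.
\end{claim}
\begin{proof}
Let $\langle\eta_i\mid i<\tau\rangle$ be the increasing enumeration of $N$, and let $\eta_\tau:=\omega_2$. We let $z$ vanish outside $N$. By recursion on $i\le\tau$, we determine $z\restriction\eta_i$ and conditions $q^0_i,q^1_i\in\mathbb P_{\eta_i}$ such that, for each $\epsilon<2$:
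\begin{itemize}
\item $q^\epsilon_i\le q^\epsilon_{i'}$ for all $i'<i$, and $F^*\sq F^{q^\epsilon_i}$;
\item for every $\xi\in N\cap\eta_i$, we have $\xi\in u^{q^\epsilon_i}$ and $h^{z,\epsilon}_\xi\s h^{q^\epsilon_i}_\xi$.
\end{itemize}
By \eqref{star}, the conditions $p^z_j\restriction\eta_i$ are determined by $z\restriction\eta_i$. The two requirements imply that $q^\epsilon_i$ extends all of them.

As $\eta_0=0$, we may start with $q^0_0:=q^1_0:=(F^*,\emptyset)$. At limit stages, we take lower bounds using Lemma~\ref{basic}(3), which is possible since $\tau$ is countable.

Suppose that stage $i<\tau$ is complete, and write $\xi:=\eta_i$. For each $\epsilon<2$, pick $\bar q^\epsilon\le q^\epsilon_i$ in $\mathbb P_\xi$ and $v_\epsilon<\omega$ such that $\bar q^\epsilon\forces_{\mathbb P_\xi}\dot g_\xi(a)=v_\epsilon$. Put
$$z(\xi):=\max\{v_0,v_1\}.$$
This determines $h^{z,0}_\xi$ and $h^{z,1}_\xi$. Now fix $\epsilon<2$. Using Lemma~\ref{thin}(3), extend $h^{z,\epsilon}_\xi$ to a weight $h$ on $F^{\bar q^\epsilon}$. Obtain $q^\epsilon_{i+1}$ from $\bar q^\epsilon$ by attaching $h$ to the coordinate $\xi$. To see that $q^\epsilon_{i+1}$ is a condition, we must check that $\bar q^\epsilon$ forces $\dot g_\xi(t)\le\underline h(t)$ for every limit node $t\in T^{\bar q^\epsilon}$. There are three cases:

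$\br$ If $\dom(t)<\delta$, then pick $j$ with $t\in S_j$ and $\xi\in u^{p^z_j}$. As $p^z_j$ is a condition whose weight at $\xi$ is contained in $h$, the inequality is forced by $p^z_j\restriction\xi$, and hence by $\bar q^\epsilon$.

$\br$ If $\dom(t)\ge\delta$ and $t\neq a$, then $\underline h(t)=\omega$, by Claim~\ref{top}(2) and Lemma~\ref{thin}(3).

$\br$ If $t=a$, then $\underline h(a)>z(\xi)\ge v_\epsilon$, by Claim~\ref{along}(2).

Finally, let $q^\epsilon:=q^\epsilon_\tau$.
\end{proof}

Fix $z$, $q^0$ and $q^1$ as in Claim~\ref{twins}. Both $q^0$ and $q^1$ extend $p^z_j$ for every $j<\omega$. In particular, $q^0\le p$. Since $h^{q^0}_0(a)=0$, Claim~\ref{along}(1) shows that $q^0$ forces $a\in A$.

Pick $r\le q^1$ and $n<\omega$ such that $r\forces\dot f(a)=n$.

\begin{claim}
$q^0$ forces that $\underline{\dot f}(a)\le n$.
\end{claim}
\begin{proof}
Let $k\ge n$, and let $j$ be the step of round $k$ with $(\sigma_j,n_j)=(z^k,n)$. We check that $(r,a)$ is $j$-successful.

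By \eqref{starstar}, $r\le p^z_j=\bar p_j$, and also $d_k\s N\s u^r$. This gives \ref{adm1}. Clause~\ref{adm2} holds since $x_j\subsetneq a$ and $c(a)<b_j$. For Clause~\ref{adm3}, let $\xi\in d_k$ and $s\in(x_j,a]$. By \eqref{starstar}, $\xi\in u^{p^z_{j+1}}$. So if $s\neq a$, then Claim~\ref{along} gives $h^r_\xi(s)=h^z_\xi(s)>z^k(\xi)=\sigma_j(\xi)$. If $s=a$, then $h^r_\xi(s)=z(\xi)+1>\sigma_j(\xi)$. Finally, $r\forces\dot f(a)=n_j$.

Thus a $j$-successful pair exists, and so the pair $(r_j,t_j)$ chosen at step $j$ is $j$-successful. As $q^0\le p^z_{j+1}=r_j$, we get that $q^0\forces\dot f(t_j)=n$. Here $x_j\subsetneq t_j\subsetneq a$. Since $k\ge n$ was arbitrary, $q^0$ forces that $\dot f$ takes the value $n$ on cofinally many predecessors of $a$.
\end{proof}

Altogether, $q^0$ is an extension of $p$ forcing that $a$ is a limit node in $A$ with $\underline{\dot f}(a)<\omega$.
\end{proof}

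\subsection{Conclusion}\label{conclusion}
\begin{proof}[Proof of Theorem~\ref{thma}]
By Lemma~\ref{basic}(4), for each $\eta<\omega_2$ there are at most $\aleph_2$ many nice $\mathbb P_\eta$-names for subsets of $\T\times\omega$. So the usual bookkeeping lets us choose the names in Definition~\ref{poset} with the following property: for every $\eta<\omega_2$ and every such $\mathbb P_\eta$-name $\dot g$, there is a $\xi\in[\eta,\omega_2)$ such that $\mathbb P_\xi$ forces that $\dot g_\xi=\dot g$ whenever $\dot g$ is a function from $\check\T$ to $\omega$.

By Lemma~\ref{basic}, $\mathbb P$ is countably closed, has the $\aleph_2$-cc, and has size $\aleph_2$. Let $G$ be $\mathbb P$-generic, and let $T$, $h_\xi$ and $A$ be as in Notation~\ref{generic}.

Let $g:T\rightarrow\omega$ be in $V[G]$, and extend it by zeros to all of $\T$. By the $\aleph_2$-cc, $g$ has a nice name involving only $\aleph_1$ many conditions. This is a $\mathbb P_\eta$-name for some $\eta<\omega_2$. Hence $g$ is the interpretation of some $\dot g_\xi$ by $G\cap\mathbb P_\xi$. Given a limit node $t\in T$, pick $p\in G$ with $t\in T^p$ and $\xi\in u^p$. As $p\restriction\xi\in G\cap\mathbb P_\xi$, we get $g(t)\le\underline{h_\xi}(t)$. So $X_T$ is a $\Delta$-space, by Proposition~\ref{translate}(1).

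On the other hand, Lemma~\ref{main} and Proposition~\ref{translate}(2) show that the closed set $A$ is not a $G_\delta$.
\end{proof}

\section{Theorem~\ref{thmb}}\label{secthmb}
Throughout this section, $T$ stands for an $\mathbb R$-embeddable $\aleph_1$-tree, and ${}^nT$ for the underlying set of $(X_T)^n$. The coordinates of a point of ${}^nT$ need not have the same height. The $\Delta$-property will take care of the coordinates of maximal height, and the embedding into $\mathbb R$ will take care of the others.

\begin{proof}[Proof of Theorem~\ref{thmb}]
Fix a strictly increasing map $\varphi:T\rightarrow\mathbb R$. To each node $s$ of successor height $\beta+1$, assign a rational number strictly between $\varphi(s\restriction\beta)$ and $\varphi(s)$. Enumerating $\mathbb Q$, we obtain an $\omega$-valued map $\kappa$ on the nodes of successor height that is injective on every chain. Fix also a map $\iota:T\rightarrow\omega$ that is injective on every level.

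Let $g:{}^nT\rightarrow\omega$ be given. By Proposition~\ref{delta}, it suffices to find a function that locally dominates $g$.

For $I\subsetneq n$, $w\in{}^IT$ and $x\in T$, let $g_w(x)$ be the maximum of $g(\vec y)$ over all $\vec y\in{}^nT$ such that:
\begin{itemize}
\item $\vec y\restriction I=w$;
\item $\dom(y_i)=\dom(x)$ and $\iota(y_i)\le\iota(x)$ for every $i\in n\setminus I$.
\end{itemize}
This is a maximum over a nonempty finite set. As $X_T$ is a $\Delta$-space, we may pick $h_w:T\rightarrow\omega$ that locally dominates $g_w$. For $\vec s\in{}^nT$, let $h(\vec s)$ be the largest of the following finitely many numbers:
\begin{itemize}
\item $h_{\vec s\restriction I}(s_i)$, for $I\subsetneq n$ and $i<n$;
\item $\kappa(s_i\restriction(\dom(s_j)+1))$, for $i,j<n$ with $\dom(s_j)<\dom(s_i)$.
\end{itemize}

To see that $h$ locally dominates $g$, let $\vec x\in{}^nT$ and write $v:=g(\vec x)$. Let $I$ be the set of $j<n$ for which $\dom(x_j)$ is not maximal among the heights of the coordinates of $\vec x$, and let $w:=\vec x\restriction I$. Pick $i\in n\setminus I$ for which $\iota(x_i)$ is largest. Then $g_w(x_i)\ge v$. We choose a neighborhood $U_j$ of each $x_j$ as follows.

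$\br$ Let $U_i$ consist of initial segments of $x_i$, and be so small that every $s\in U_i$ satisfies $h_w(s)\ge v$ and $\dom(s)>\dom(x_j)$ for all $j\in I$.

$\br$ For $j\in I$, let $U_j$ consist of initial segments of $x_j$, and be so small that $\kappa(x_i\restriction(\dom(s)+1))\ge v$ for every $s\in U_j\setminus\{x_j\}$. This is possible because $\kappa$ is injective on the initial segments of $x_i$, so that only finitely many heights must be avoided.

$\br$ For every other $j$, let $U_j:=T$.

Now let $\vec s\in\prod_{j<n}U_j$. If $\vec s\restriction I=w$, then $h(\vec s)\ge h_w(s_i)\ge v$. Otherwise, there is a $j\in I$ with $s_j\neq x_j$. Then $\dom(s_j)<\dom(s_i)$ and
\[h(\vec s)\ge\kappa(s_i\restriction(\dom(s_j)+1))=\kappa(x_i\restriction(\dom(s_j)+1))\ge v.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corc}]
Force with $\mathbb P$ over $\axiomfont{L}$. As $\mathbb P$ is a countably closed $\aleph_2$-cc notion of forcing of size $\aleph_2$, it preserves cardinals, $\gch$ and $\diamondsuit(\omega_1)$. Let $T\s\T$ be the generic tree.

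(1) This follows from Theorems \ref{thma} and \ref{thmb}.

(2) Let $K:=X_T\cup\{\infty\}$ be the one-point compactification of $X_T$. Given $g:K\rightarrow\omega$, let $h$ locally dominate $g\restriction T$, and extend $h$ to $K$ arbitrarily. Then $x\mapsto\max\{h(x),g(\infty)\}$ locally dominates $g$. So $K$ is a $\Delta$-space.

Towards a contradiction, suppose that $T=\bigcup_{m<\omega}Y_m$, where each $Y_m$ is a discrete subspace. For every nonempty $t\in T$, pick $m_t<\omega$ and $\beta_t<\dom(t)$ such that $(t\restriction\beta_t,t]\cap Y_{m_t}=\{t\}$. Suppose that $\emptyset\subsetneq s\subsetneq t$ and $(m_s,s(\beta_s))=(m_t,t(\beta_t))$. As $t$ is an injective sequence, $\beta_s=\beta_t$. So $s\in(t\restriction\beta_t,t]\cap Y_{m_t}$, which is impossible. Thus, the map $t\mapsto(m_t,t(\beta_t))$ is injective on chains. Enumerating $\omega\times\mathbb Q$, we obtain an $f:T\rightarrow\omega$ with $\underline f(t)=\omega$ for every limit node $t$. This contradicts Lemma~\ref{main}.
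\end{proof}

Since $\VisL$ implies $\gch$ and $\diamondsuit(\omega_1)$, as well as an affirmative answer to Hanazawa's problem, Corollary~\ref{corc} yields the independence result stated in the abstract.

Our argument does not make $X_T$ normal. The limit steps rely on weights that tend to infinity along the new branches, whereas separating closed sets calls for functions that stabilize along them. We therefore leave the following open.

\begin{q}
Is it consistent that there is an $\mathbb R$-embeddable $\aleph_1$-tree $T$ for which $X_T$ is normal but not perfectly normal?
\end{q}

\end{document}
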